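\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\BB{{\mathbf B}}
\def\CC{{\mathbf C}}
\def\A{{\mathcal A}}
\def\F{{\mathcal F}}
\def\Nc{{\mathcal N}}
\def\Oc{{\mathcal O}}
\def\Pc{{\mathcal P}}
\def\Sc{{\mathcal S}}
\def\Bf{{\mathfrak B}}
\def\Wf{{\mathfrak W}}
\def\End{\operatorname{End}}
\let\al\alpha \let\ga\gamma \let\ka\kappa \let\la\lambda
\let\La\Lambda \let\si\sigma \let\eps\varepsilon
\let\phi\varphi \let\ox\otimes \let\le\leqslant \let\ge\geqslant

\begin{document}

\title[Norms and Completeness of Monodromy Eigenvectors]
{Norms and Completeness of Monodromy Eigenvectors\\ for qKZ Equations with Root-of-Unity Step}
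\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let the step of the trigonometric qKZ connection be a root of unity of order $k$. Tarasov and Varchenko attach to a solution of the Bethe ansatz equations a finite sum which, if nonzero, is an eigenvector of the monodromy operators. For $U_q(\widehat{\mathfrak{gl}}_N)$, we prove that these sums satisfy orthogonality relations and a Gaudin-type norm formula, and that they are nonzero at all isolated admissible solutions. For Verma modules over $U_q(\mathfrak{sl}_2)$ and for vector representations of $U_q(\mathfrak{gl}_N)$, we prove completeness, including Jordan chains, under explicit conditions. In these cases the monodromy operators are simultaneously conjugate to the qKZ operators with step $1$ and all parameters raised to the power $k$.
\end{abstract}

\keywords{qKZ connection, root of unity, Bethe ansatz, Gaudin determinant, Baxter equation}
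\subjclass[2020]{81R50, 82B23, 33D80}

\maketitle

{\small\tableofcontents\par}

\section{Introduction}

If the step of the trigonometric qKZ connection is a root of unity, then repeated steps in one direction return to the starting point and produce a monodromy operator. Tarasov and Varchenko \cite{TV} constructed candidates for the common eigenvectors of these operators. They asked whether the vectors are nonzero, whether they give all eigenvectors, what their norms are, and whether they are orthogonal. We answer the four questions.

\smallskip
Let $p$ be a primitive root of unity of order $k$. Let $K_1(z),\dots,K_n(z)$ be the qKZ operators with step $p$ on a weight subspace $V$ of a tensor product of $n$ modules. The monodromy operators are
\[
\tilde K_m(z)=K_m(p^{k-1}z_m)\cdots K_m(pz_m)\,K_m(z),
\]
where only the shifted variable is displayed. The construction of \cite{TV} starts from a solution $t^0$ of the Bethe ansatz equations $\tilde\phi_l(t)=1$, $l=1,\dots,r$. It forms a linear combination $I(t^0)$ of the values of the weight function at the $k^r$ points $(p^{c_1}t_1^0,\dots,p^{c_r}t_r^0)$. By \cite[Corollary 5.7]{TV}, this vector is either zero or a common eigenvector. Nonvanishing and completeness are proved in \cite[Appendix B]{TV} for $U_q(\mathfrak{sl}_2)$, $r=1$, and generic parameters.

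\smallskip
Our first result concerns highest weight modules over $U_q(\widehat{\mathfrak{gl}}_N)$, with arbitrary $N$ and $r$. We consider admissible solutions, those at which the factors entering the construction are finite and nonzero. There is a dual sum $I^*(t^0)\in V^*$. We prove that $\langle I^*(s^0),I(t^0)\rangle=0$ for inequivalent solutions, and that
\[
\langle I^*(t^0),I(t^0)\rangle=(\text{an explicit nonzero product})\times
\det\Bigl(-t_j\frac{\partial\log\tilde\phi_l}{\partial t_j}\Bigr)(t^0),
\]
see Theorem \ref{thm norm}. The vector $I(t^0)$ is nonzero at every isolated admissible solution, even if its norm vanishes. A solution of multiplicity $d$ gives $d$ independent generalized eigenvectors, see Theorem \ref{thm isol}.

\smallskip
The second result concerns the case studied in \cite{TV}, Verma modules over $U_q(\mathfrak{sl}_2)$ with highest weights $\La_1,\dots,\La_n$ and twist $\ka$. To include the nonadmissible solutions, we replace the Bethe ansatz equations by the Baxter equation \eqref{TQ}. Let $z$ be any point whose orbit avoids the zeros of the denominators of the $R$-matrices. {\it Whenever the Baxter equation has finitely many solutions, $V^*$ is the regular representation of the algebra of functions on the scheme of solutions.} The monodromy operators act as explicit elements of this algebra. Every eigenline of the algebra is spanned by a vector $I(t^0)$ or is a limit of such lines. It follows that
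\begin{equation}
\label{conj}
\bigl(\tilde K_m(z;p,q,q^{\La},\ka)\bigr)_{m=1}^n
\quad\text{is conjugate to}\quad
\bigl(K_m(z^k;1,q^k,q^{k\La},\ka^k)\bigr)_{m=1}^n,
\end{equation}
see Theorem \ref{thm sl2} and Corollary \ref{cor sl2}. Finiteness holds if $q^{2kj}\ne1$ for $j=1,\dots,r$ and at least one of the two numbers $\ka^{\pm k}$ is not of the form $q^{k(\La_1+\dots+\La_n-2j)}$, $0\le j<r$. Integral highest weights, coinciding points $z_m$, and multiple solutions are allowed.

\smallskip
The third result is completeness and the conjugacy \eqref{conj} for tensor powers of the vector representation of $U_q(\mathfrak{gl}_N)$, under explicit nonresonance conditions. In this case every common eigenspace of the monodromy operators is a line, see Theorem \ref{thm glN}.

\subsection{Motivating Example}
\label{sec ex}

Take two Verma modules, $r=1$, and $p=-1$. Put
\[
\al(t)=\prod_{m=1}^2\frac{q^{\La_m}-t/z_m}{1-q^{\La_m}t/z_m}\,.
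\]
The Bethe ansatz equation is $\al(t)\al(-t)=\ka^2$. The normalized weight function $\BB$ and its dual $\CC$ satisfy
$\langle\CC(s),\BB(t)\rangle=(q-q^{-1})\,t\,(\al(s)-\al(t))/(s-t)$, and
\[
I(t)=\BB(t)+\frac{\ka}{\al(-t)}\,\BB(-t),\qquad
I^*(t)=\CC(t)+\frac{\ka}{\al(-t)}\,\CC(-t).
\]
The two cross terms of the pairing cancel. At a solution we get
\[
\langle I^*(t),I(t)\rangle=(q-q^{-1})\,\al(t)\;t\frac{d}{dt}\log\bigl(\al(t)\al(-t)\bigr).
\]

Now let $q^{\La_1}=q^{\La_2}=i$ and $\ka=1$. Then the Bethe ansatz equation holds identically. For $x=z_1/z_2$, the formulas of \cite[Section 1.1]{TV} give
\[
K_1=\frac{-1}{1+x}\begin{pmatrix} i(1-x)&-2\\-2x&i(1-x)\end{pmatrix},
\qquad
\tilde K_1=-1+\frac4{1-x^2}\begin{pmatrix}x&-i\\-ix^2&-x\end{pmatrix}.
\]
Thus $\tilde K_1$ is a Jordan block, while the corresponding operator on the right of \eqref{conj} equals $-1$. For a single module with $q^{\La_1}=\ka=i$, the equation again holds identically, and $I(t)$ is identically zero. Hence the finiteness assumption cannot be dropped from the conjugacy theorem, and the word ``isolated'' cannot be dropped from the nonvanishing theorem.

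\medskip
We do not determine the Jordan form at nonisolated solutions. For $N>2$, we prove completeness only for vector representations.

\medskip
The paper has two parts.
\begin{itemize}
\item \textbf{Sections \ref{sec 2} and \ref{sec 3}:} We define the sums $I$ and $I^*$ and prove orthogonality, the norm formula, and nonvanishing.
\item \textbf{Sections \ref{sec 4}--\ref{sec 6}:} We prove a lemma on families of commuting operators and apply it to Verma modules and to vector representations.
\end{itemize}

\smallskip
For $k=1$, the norm formula is due to Korepin \cite{Ko} if $N=2$, and is given in \cite{H1} for all $N$. We use the sum formula of \cite{H1} and adapt Korepin's induction. The additional point is that the induction is compatible with summation over the orbits.

Generic completeness for $k=1$, $N=2$ is proved in \cite{TV2}, and we use the same degeneration of the twist. The description of Bethe algebras by schemes of polynomials goes back to Mukhin, Tarasov, and Varchenko, see \cite{MV,MTV1,MTV2} and also \cite{CLV}. Our passage from generic to special parameters uses the freeness of Cohen--Macaulay modules on smooth varieties. This device is familiar from the study of Calogero--Moser spaces \cite{EG}.

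\smallskip
The result closest to \eqref{conj} is due to Koroteev and Smirnov \cite{KS}. For the difference equations in the K\"ahler variables of Nakajima varieties, they obtain equality of spectra from a conjugation by a power series in those variables. This does not determine the Jordan form at special parameters. Koroteev \cite{K} relates the sums of \cite{TV} to the Ruijsenaars--Schneider system.

\section{Discrete qKZ connection}
\label{sec 2}

\subsection{Modules}

Fix $N\ge2$, $q\in\C^\times$ with $q^2\ne1$, and a primitive root of unity $p$ of order $k$. The case $k=1$ is allowed throughout. Put
\[
\ga=q-q^{-1},\qquad \tau=q^{2k},\qquad f(u,v)=\frac{q^{-1}u-qv}{u-v},
\]
\[
\mathsf R(u,v)=f(u,v)\sum_iE_{ii}\ox E_{ii}+\sum_{i\ne j}E_{ii}\ox E_{jj}
-\frac\ga{u-v}\sum_{i<j}(uE_{ij}\ox E_{ji}+vE_{ji}\ox E_{ij}).
\]
These are the conventions of \cite{H1}, with $q$ replaced by $q^{-1}$.

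By a {\it module} we mean a $\Z_{\ge0}^{N-1}$-graded space $U$ with finite-dimensional components, together with an $N\times N$ matrix $L(u)$ of operators, polynomial in $u$, such that
\[
\mathsf R(u,v)\,(L(u)\ox1)(1\ox L(v))=(1\ox L(v))(L(u)\ox1)\,\mathsf R(u,v).
\]
We require that $L_{ii}$ preserves the degree and that, for $i<j$, the operator $L_{ij}$ raises and $L_{ji}$ lowers the coordinates $i,\dots,j-1$ of the degree by one. The component of degree zero is spanned by a vector $\mathsf v$, with $L_{ii}(u)\mathsf v=\la_i(u)\mathsf v$ and $\la_i\not\equiv0$. Put $\al_\nu=\la_\nu/\la_{\nu+1}$. The module $U(z)$ has the matrix $L(u/z)$, and $U_1\ox U_2$ has the matrix $L^{(2)}(u)L^{(1)}(u)$.

\begin{exmp}
\label{ex verma}
Let $M_\La$ be the Verma module over $U_q(\mathfrak{sl}_2)$, with generators $\mathsf e,\mathsf f,q^{\pm\mathsf h}$ as in \cite[Section 4.1]{TV}. Let $\mathsf k$ act on $\mathsf f^j\mathsf v$ as $q^j$. Then $M_\La$ is a module with
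\[
L(u)=\begin{pmatrix}q^\La\mathsf k^{-1}-u\,\mathsf k&u\,\mathsf f\,\mathsf k\\
\ga^2q^\La\mathsf k^{-1}\mathsf e&\mathsf k-u\,q^\La\mathsf k^{-1}\end{pmatrix}.
\]
\end{exmp}

\begin{exmp}
\label{ex vector}
The vector representation $\C^N$ has $L(u)=(u-1)\mathsf R(u,1)$ and $\mathsf v=e_1$. Here $\al_1(u)=f(u,1)$ and $\al_\nu=1$ for $\nu>1$.
\end{exmp}

Fix modules $V_1,\dots,V_n$ with functions $\al^{(m)}_\nu$. Let $V$ be the component of degree $(r_1,\dots,r_{N-1})$ of $V_1(z_1)\ox\dots\ox V_n(z_n)$, and put $r=\sum r_\nu$. Unless stated otherwise, $\la_\nu$ and $\al_\nu$ refer to this tensor product.

Suppose we are given rational degree-preserving operators $R_{lm}(x)$ on $V_l\ox V_m$ that fix $\mathsf v\ox\mathsf v$, such that $R_{lm}(z_l/z_m)$ followed by the flip is a module map $V_l(z_l)\ox V_m(z_m)\to V_m(z_m)\ox V_l(z_l)$. In both examples these are the standard trigonometric $R$-matrices, see \cite{TV1}. In Example \ref{ex verma}, the intertwining relations for the two coefficients of $L_{12}(u)$ are the defining relations in \cite[Section 4.2]{TV}.

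Let $\ka_1,\dots,\ka_{N-1}\in\C^\times$. Let $\ka^{(m)}$ act on the component of $V_m$ of degree $(j_\nu)$ as $\prod\ka_\nu^{j_\nu}$. The qKZ operators are
\[
K_m(z)=R_{m,m-1}\Bigl(\frac{pz_m}{z_{m-1}}\Bigr)\cdots R_{m1}\Bigl(\frac{pz_m}{z_1}\Bigr)\,
\ka^{(m)}\,R_{mn}\Bigl(\frac{z_m}{z_n}\Bigr)\cdots R_{m,m+1}\Bigl(\frac{z_m}{z_{m+1}}\Bigr).
\]
Statements about $\tilde K_m(z)$ refer to points at which the $R$-matrices involved are regular.

\subsection{Weight functions}

Let $t=(t_1,\dots,t_r)$ be variables with colors $\nu(l)$, where $r_\nu$ variables have color $\nu$. Put $\al(t_l)=\al_{\nu(l)}(t_l)$, $\ka(t_l)=\ka_{\nu(l)}$, and
\[
\zeta(t_i,t_j)=\begin{cases}f(t_i,t_j),&\nu(i)=\nu(j),\\
1/f(t_i,t_j),&\nu(i)=\nu(j)+1,\\1,&\text{otherwise}.\end{cases}
\]
If a set of variables is substituted for a single argument of a scalar function, we take the product over the set.

We use the vector $\BB(t)\in V$ and the covector $\CC(t)\in V^*$ defined by the recursions of \cite[Section 4.1]{H1}. They are symmetric in the variables of each color. They are obtained by applying to $\mathsf v$, and to the dual covector, universal polynomials in $L_{ij}(t_l)/\la_{\nu(l)+1}(t_l)$ and $\al(t_l)$. The coefficients of these polynomials are homogeneous rational functions of degree zero, regular where all $\zeta(t_i,t_j)$, $i\ne j$, are finite and nonzero. For $N=2$,
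\[
\BB(t)=L_{12}(t_1)\cdots L_{12}(t_r)\,\mathsf v/\la_2(t).
\]
For $U_1\ox U_2$ one has, by \cite[Section 3.4]{H1},
\begin{align}
\label{copB}
\BB(t)&=\sum_{t=t'\sqcup t''}\al_{U_2}(t')\,\zeta(t'',t')\;\BB_{U_1}(t')\ox\BB_{U_2}(t''),\\
\label{copC}
\CC(t)&=\sum_{t=t'\sqcup t''}\al_{U_1}(t'')\,\zeta(t',t'')\;\CC_{U_1}(t')\ox\CC_{U_2}(t'').
\end{align}

\subsection{Bethe ansatz equations}

Define
\[
\phi_l(t)=\frac{\ka(t_l)}{\al(pt_l)}\prod_{j\ne l}\frac{\zeta(t_l,t_j)}{\zeta(t_j,pt_l)},\qquad
\tilde\phi_l(t)=\prod_{c=0}^{k-1}\phi_l(p^ct_l),\qquad
\tilde\psi_m(t)=\prod_{c=0}^{k-1}\al^{(m)}(p^ct/z_m).
\]
The functions $\tilde\phi_l$ and $\tilde\psi_m$ depend only on the $k$-th powers of the variables $t$ and $z$. They do not change if $p$ is replaced by $p^{-1}$. The Bethe ansatz equations are
\begin{equation}
\label{bae}
\tilde\phi_l(t)=1,\qquad l=1,\dots,r.
\end{equation}
The {\it orbit} of $t^0\in(\C^\times)^r$ consists of the points $(p^{c_1}t_1^0,\dots,p^{c_r}t_r^0)$. We call $t^0$ {\it separated} if all $\zeta(t_i,t_j)$, $i\ne j$, are finite and nonzero on its orbit. We call it {\it admissible} if in addition all $\la_{\nu(l)}(t_l)\la_{\nu(l)+1}(t_l)$ are nonzero there. Two points are {\it equivalent} if their orbits differ by a color-preserving permutation of coordinates.

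Let $t^0$ be an admissible solution of \eqref{bae}. A {\it density} is a nowhere zero function $\mu$ on its orbit such that $\mu(pt_l)=\phi_l(t)\mu(t)$ for all $l$. If several variables are shifted one after another, the factors that involve two of them cancel. Thus, in whichever order the shifts are made,
\begin{equation}
\label{shift}
\mu(pt',t'')\,\al(pt')\,\zeta(t'',pt')=\ka(t')\,\mu(t)\,\zeta(t',t'')
\qquad\text{for } t=t'\sqcup t''.
\end{equation}
So the conditions on $\mu$ are compatible. By \eqref{bae} a density exists, and it is unique up to a factor. A {\it dual density} $\mu^*$ is defined in the same way with $p^{-1}$ in place of $p$. Normalize $\mu(t^0)=\mu^*(t^0)=1$ and put
\[
I(t^0)=\sum_t\mu(t)\,\BB(t),\qquad I^*(t^0)=\sum_t\mu^*(t)\,\CC(t),
\]
where the sums are over the orbit.

In Example \ref{ex verma}, formula \eqref{copB} shows that the functions of \cite[Section 5]{TV} are
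\[
W(t;z)=q^{r(r-1)/2}\la_2(t)\,\BB(t),\qquad \Phi_l(t;z)=\phi_l(t)\,\la_2(t_l)/\la_2(pt_l).
\]
Hence the vector of \cite[Corollary 5.7]{TV} equals $q^{r(r-1)/2}\la_2(t^0)\,I(t^0)$.

\subsection{Eigenvectors}

Let $\A(t^0)$ be the algebra of holomorphic germs at $t^0$ modulo the functions $\tilde\phi_l-1$. The definitions above make sense over $\A(t^0)$. They give elements $\mathbf I\in V\ox\A(t^0)$ and $\mathbf I^*\in V^*\ox\A(t^0)$, whose values at $t^0$ are $I(t^0)$ and $I^*(t^0)$. The next lemma is the construction of \cite{TV} in the present setting.

\begin{lem}
\label{lem eig}
We have $\tilde K_m(z)\,\mathbf I=\tilde\psi_m\mathbf I$ and $\mathbf I^*\tilde K_m(z)=\tilde\psi_m\mathbf I^*$.
\end{lem}

\begin{proof}
If $\mu$ is a density for $z$, then $\mu_1(t)=\al^{(m)}(t/z_m)\mu(t)$ is a density for the point with $z_m$ replaced by $pz_m$. Let $U$ be the ordered tensor product of the modules $V_l(z_l)$, $l\ne m$. By \eqref{copB},
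\[
\sum_t\mu_1\BB_{V_m(pz_m)\ox U}
=\sum_t\sum_{t'\sqcup t''}\mu(t)\,\al(t')\,\zeta(t'',t')\,\al^{(m)}(t''/z_m)\,
\BB_{V_m}(t'/pz_m)\ox\BB_U(t'').
\]
In each term replace $t'$ by $pt'$ and use \eqref{shift}. The result is $\ka^{(m)}\sum_t\mu\,\BB_{U\ox V_m(z_m)}$. The $R$-matrices reorder the factors in $\BB$, so
\[
K_m(z)\sum_t\mu(t)\BB(t;z)=\sum_t\mu_1(t)\BB(t;pz_m).
\]
After $k$ steps the density is multiplied by $\tilde\psi_m$, which is constant on the orbit.

If $\mu^*$ is a dual density for the shifted point, the same computation with \eqref{copC} and $p^{-1}$ gives
\[
\sum_t\mu^*(t)\,\CC(t;pz_m)\,K_m(z)=\sum_t\mu^*(t)\,\al^{(m)}(t/pz_m)\,\CC(t;z).
\]
Iterating this identity proves the second formula.
\end{proof}

\section{Norms of eigenvectors}
\label{sec 3}

\subsection{Theorem on norms}

Put
\[
H(t)=\det\Bigl(-t_j\frac{\partial\log\tilde\phi_l}{\partial t_j}\Bigr)_{l,j=1}^r .
\]

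\begin{thm}
\label{thm norm}
Let $s^0,t^0$ be admissible solutions of \eqref{bae}. If they are not equivalent, then $\langle I^*(s^0),I(t^0)\rangle=0$. Furthermore,
\[
\langle I^*(t^0),I(t^0)\rangle=(q-q^{-1})^r\,\al(t^0)\prod_{i\ne j}\zeta(t_i^0,t_j^0)\cdot H(t^0).
\]
\end{thm}

The theorem is proved in Section \ref{sec pf norm}.

\subsection{Highest coefficients}

Consider families $F$ of functions $F(s|t)$, one for each degree. Here $s$ and $t$ have the same number of variables of each color, and $F$ is symmetric in the variables of each color in $s$ and in $t$. Define
\[
(F\star G)(s|t)=\sum F(s'|t')\,G(s''|t'')\,\zeta(s'',s')\,\zeta(t',t'').
\]
The sum is over the partitions $s=s'\sqcup s''$, $t=t'\sqcup t''$ in which $s'$ and $t'$ have the same degree. The product is associative, and a family with $F(\emptyset|\emptyset)=1$ is invertible. Multiplication by $\al(s)$, or by $\al(t)$, is an automorphism of this product.

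The sum formula \cite[Section 4.2]{H1} states that there are families $Z,\bar Z$ of rational functions, independent of the module and equal to $1$ in degree zero, such that
\begin{equation}
\label{sum}
\langle\CC(s),\BB(t)\rangle=S^\al(s|t),\qquad S^\al:=\bigl(\al(s)Z\bigr)\star\bigl(\al(t)\bar Z\bigr).
\end{equation}
The one-dimensional module with $L=1$ gives $Z\star\bar Z=1$. Therefore
\begin{equation}
\label{inv}
\bar Z\star Z=1.
\end{equation}

For a colored point $w$ and a variable $x$ of the same color, put
\begin{gather*}
(\partial F)(s|t)=\lim_{x\to w}\frac{x-w}{\ga w}\,F(x,s|w,t),\\
\theta_1F=\zeta(w,s)\,\zeta(t,w)\,F,\qquad\theta_2F=\zeta(s,w)\,\zeta(w,t)\,F.
\end{gather*}
For families with at most simple poles at $x=w$, the definition of $\star$ gives
\begin{equation}
\label{leib}
\partial(F\star G)=\partial F\star\theta_2G+\theta_1F\star\partial G.
\end{equation}
The rational version of the next lemma is \cite[Proposition 3.1]{H2}.

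\begin{lem}
\label{lem Z}
The functions $Z,\bar Z$ are homogeneous of degree zero. For separated $s$ and $t$, their only singularities are simple poles at $s_i=t_j$, where $s_i$ and $t_j$ have the same color. Moreover, $\partial Z=\theta_1Z$ and $\partial\bar Z=-\theta_2\bar Z$.
\end{lem}

\begin{proof}
The claims for $\bar Z$ follow from those for $Z$ by $Z\star\bar Z=1$ and \eqref{leib}.

Suppose that all colors are at least $\nu$. Then $\BB$ and $\CC$ involve only the $L_{ij}$ with $i,j\ge\nu$. In the $\nu$-th fundamental evaluation module, these operators generate from $\mathsf v$ a vector representation. Choose the evaluation point so that $\al_\nu(u)=f(u,z)$, and let $E^\nu_z$ be the pairing \eqref{sum} in this module. In nonzero degree, $E_z^\nu$ vanishes unless $s=(s_1,\dots,s_j)$ and $t=(t_1,\dots,t_j)$ have colors $\nu,\dots,\nu+j-1$. In that case each of the recursions for $\BB$ and $\CC$ has one nonzero term, and
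\[
E^\nu_z(s|t)=\frac{\ga^2z\,t_1}{(s_1-z)(t_1-z)}
\prod_{i=2}^j\frac{\ga^2s_{i-1}t_i\;\zeta(s_i,s_{i-1})\,\zeta(t_i,t_{i-1})}{(s_i-s_{i-1})(t_i-t_{i-1})}\,.
\]
Let $\al^\nu_z(t)$ be the product of $f(t_l,z)$ over the variables of color $\nu$. By \eqref{sum} and \eqref{inv}, we have $E_z^\nu\star(\al_z^\nu(t)Z)=\al_z^\nu(s)Z$. Equivalently,
\begin{equation}
\label{rec}
\bigl(\al_z^\nu(s)-\al_z^\nu(t)\bigr)\,Z=(E^\nu_z-1)\star\bigl(\al^\nu_z(t)Z\bigr).
\end{equation}

We use induction on the number of variables. Take for $\nu$ the smallest color present, and take $z$ generic. Then \eqref{rec} expresses $Z$ through its components of smaller degree, and homogeneity follows. The factor on the left vanishes for all $z$ only if $s$ and $t$ have the same variables of color $\nu$. This set contains a divisor only if $r_\nu=1$. Away from that exceptional divisor, \eqref{rec} gives the claim about poles.

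Since $\partial E_z^\nu=0$, formula \eqref{leib} and the induction hypothesis show that $\partial$ sends the right side of \eqref{rec} to
\[
\al_z^\nu(w)\;\theta_1\bigl((E_z^\nu-1)\star(\al_z^\nu(t)Z)\bigr)
=\al_z^\nu(w)\bigl(\al_z^\nu(s)-\al_z^\nu(t)\bigr)\,\theta_1Z.
\]
This proves $\partial Z=\theta_1Z$ except on the exceptional divisor.

Let $x$ and $w$ be the only variables of color $\nu$, and let $s,t$ be the remaining ones. We have
\[
f(x,z)-f(w,z)=\frac{\ga z\,(x-w)}{(x-z)(w-z)}\,.
\]
Dividing \eqref{rec} by this expression, we see that the pole is simple. The formula for $E^\nu_z$ gives
\[
\partial Z=\zeta(s,w)\,\zeta(t,w)\cdot\Bigl(E_w^{\nu+1}\star\bigl(\al_w^{\nu+1}(t)Z\bigr)\Bigr)
=\zeta(s,w)\,\zeta(t,w)\,\al_w^{\nu+1}(s)\,Z.
\]
This is $\theta_1Z$, because $\zeta(s,w)\,\al_w^{\nu+1}(s)=1=\zeta(w,s)$.
\end{proof}

\subsection{Coinciding arguments}

Formula \eqref{sum} defines $S^\al$ for an arbitrary function $\al$ of a colored variable.

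\begin{lem}
\label{lem S}
Let $s^1,t^1$ be separated, and let $\al$ be holomorphic near their coordinates. Then $S^\al$ is holomorphic at $(s^1,t^1)$. Its value is a polynomial in the values of $\al$ and in the derivatives $\al'(w)$ at the common colored coordinates $w$. For such $w$,
\[
\frac{\partial S^\al(s^1|t^1)}{\partial\,\al'(w)}
=\ga w\,\zeta(\hat s,w)\,\zeta(\hat t,w)\,S^{\al_w}(\hat s|\hat t),
\qquad \al_w(u)=\al(u)\frac{\zeta(w,u)}{\zeta(u,w)},
\]
where $\hat s,\hat t$ are obtained from $s^1,t^1$ by deleting $w$.
\end{lem}

\begin{proof}
Apply \eqref{leib} to \eqref{sum}. By Lemma \ref{lem Z}, the two terms are $\pm\al(w)$ times
\begin{equation}
\label{two}
\bigl(\al(s)\theta_1Z\bigr)\star\bigl(\al(t)\theta_2\bar Z\bigr)=\zeta(s,w)\,\zeta(t,w)\,S^{\al_w}.
\end{equation}
So all residues cancel, and $S^\al$ is holomorphic.

Number the variables so that the coincidences are $s^1_i=t^1_i$, $i=1,\dots,j$. Every term of $P=S^\al\prod_{i\le j}(s_i-t_i)$ is holomorphic, and $S^\al(s^1|t^1)=\partial_{s_1}\cdots\partial_{s_j}P\,(s^1|t^1)$. This gives the polynomial dependence. The derivative $\al'(s_1^1)$ arises only when $\partial_{s_1}$ acts on a factor $\al(s_1)$. Such a term survives at $s_1=t_1$ only if both variables are arguments of $Z$. By \eqref{two}, these terms add up to the stated coefficient.
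\end{proof}

\subsection{Proof of Theorem \ref{thm norm}}
\label{sec pf norm}

We prove a more general statement. Let $s^0,t^0$ be separated, and let $\Omega$ be the set of colored points $p^cs_l^0$, $p^ct_l^0$. Let $\al$ be any nowhere zero holomorphic function near $\Omega$ for which $s^0$ and $t^0$ solve \eqref{bae}. Let $\mu^*$ be a dual density for $s^0$ and $\mu$ a density for $t^0$, not necessarily normalized. Put
\[
\Nc=\sum_{s,t}\mu^*(s)\,\mu(t)\,S^\al(s|t),
\]
where $s$ and $t$ run over the two orbits. If $s^0=t^0$, the defining relations of $\mu$ and $\mu^*$ show that
\[
\rho=\mu^*(t)\,\mu(t)\,\al(t)\prod_{i\ne j}\zeta(t_i,t_j)
\]
does not change under $t_l\mapsto pt_l$. So $\rho$ is a constant. We claim that
\begin{equation}
\label{gen}
\Nc=0\ \ \text{if $s^0,t^0$ are inequivalent},\qquad \Nc=\ga^r\rho\,H(t^0)\ \ \text{if } s^0=t^0.
\end{equation}

This is clear for $r=0$. Let $r\ge1$. Keep the values of $\al$ on $\Omega$ fixed, and treat the numbers $X_w=w\al'(w)/\al(w)$, $w\in\Omega$, as independent variables. The densities do not depend on them. By Lemma \ref{lem S}, both sides of \eqref{gen} are polynomials in $X$. We compare their values at $X=0$ and their first derivatives.

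\smallskip
{\it Values at $X=0$.} Take $\al$ locally constant. Then $\tilde\phi_l$ is invariant under small dilations of $t$, so $H=0$. Further, $\Nc$ is the limit as $y\to1$ of
\[
\sum_{s,t}\ \sum_{\text{partitions}}\mu^*(s)\,\al(s')\,\zeta(s'',s')\cdot\mu(t)\,\al(t'')\,\zeta(t',t'')\cdot
Z(ys'|t')\,\bar Z(ys''|t'').
\]
For $y\ne1$ close to $1$, every term is finite. For each pair of partitions, change the summation variables by $s'\mapsto p^{-1}s'$ and $t''\mapsto pt''$. We use \eqref{shift}, its dual, and the homogeneity of $Z$. Since $\ka(s')\ka(t'')=\ka(t)$, the sum becomes
\[
\ka(t)\sum_{s,t}\mu^*(s)\,\mu(t)\sum_{\text{partitions}}
Z(ys'|pt')\,\bar Z(ys''|pt'')\,\zeta(s',s'')\,\zeta(t'',t').
\]
The inner sum is $(\bar Z\star Z)(ys|pt)$, which is zero by \eqref{inv}.

\smallskip
{\it Derivatives.} The derivative $\partial\Nc/\partial X_w$ vanishes unless $w$ is a coordinate of a point in each of the two orbits. In that case put
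\[
\mu_w(\hat t)=\mu(w,\hat t)\,\zeta(\hat t,w),\qquad \mu^*_w(\hat s)=\mu^*(w,\hat s)\,\zeta(\hat s,w).
\]
The definition of $\phi_l$ gives
\[
\frac{\mu_w(p\hat t_l)}{\mu_w(\hat t)}
=\frac{\ka(\hat t_l)}{\al_w(p\hat t_l)}\prod_{j\ne l}\frac{\zeta(\hat t_l,\hat t_j)}{\zeta(\hat t_j,p\hat t_l)}\,.
\]
Thus $\mu_w$ is a density for $\al_w$ in $r-1$ variables, and in particular the corresponding Bethe ansatz equations hold. Similarly, $\mu_w^*$ is a dual density. Denote by $\Nc_w,\rho_w,H_w$ the quantities attached to these data. Lemma \ref{lem S} gives
\[
\partial\Nc/\partial X_w=\ga\,\al(w)\,\Nc_w.
\]

If $s^0,t^0$ are inequivalent, then so are the shortened solutions, and $\Nc_w=0$ by induction. Let $s^0=t^0$ and $w=p^ct_j^0$. Then $\rho_w=\rho/\al(w)$. The functions $\tilde\phi_l$ for $\al_w$ are the functions $\tilde\phi_l$, $l\ne j$, for $\al$ with $t_j=t_j^0$. So $H_w$ is the principal minor of $H$ complementary to the entry $(j,j)$. The variable $X_w$ occurs only in that entry, with coefficient $1$. By induction,
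\[
\partial\Nc/\partial X_w=\ga^r\rho\,H_w=\ga^r\rho\;\partial H/\partial X_w.
\]
This proves \eqref{gen} and the theorem. \qed

\subsection{Isolated solutions}

\begin{thm}
\label{thm isol}
Let $t^1,\dots,t^d$ be pairwise inequivalent isolated admissible solutions of \eqref{bae}. Then the map
$\bigoplus_i\A(t^i)^*\to V$ defined by the elements $\mathbf I$ is injective. It intertwines the transpose of multiplication by $\tilde\psi_m$ with $\tilde K_m(z)$. In particular, $I(t^1),\dots,I(t^d)$ are nonzero and linearly independent.
\end{thm}

\begin{proof}
The intertwining property is Lemma \ref{lem eig}. Let $g_l=-\log\tilde\phi_l$, with the branch vanishing at the solution under consideration. For $s,t$ near $t^j$, write
\[
g_l(s)-g_l(t)=\sum_a\Delta_{la}(s,t)\,(s_a/t_a-1),\qquad \Delta=\det(\Delta_{la}).
\]
Then $\Delta(t,t)=H(t)$, and $\Delta(s,t)=0$ if $g(s)=g(t)$ and $s\ne t$. Up to a unit, $\Delta$ is the Bezoutian of $g$. For an isolated zero, the Bezoutian is a nondegenerate tensor in $\A(t^j)\ox\A(t^j)$, see \cite{SS}. So it is enough to show that $\langle\mathbf I^*,\mathbf I\rangle\in\A(t^i)\ox\A(t^j)$ is zero for $i\ne j$, and is a unit times $\Delta$ for $i=j$.

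Consider the sets $o=\{w,pw,\dots,p^{k-1}w\}$, where $w$ is a colored coordinate of $t^i$ or $t^j$. For each $o$, multiply $\al$ by $e^{-\eps_o}$ near one point of $o$. The Bethe ansatz equations become $g_l=\eps_{o(l)}$. The coordinates of one solution belong to different sets $o$.

Let $\mathcal X$ be the germ of the space of triples $(s,t,\eps)$ in which $s$ near $t^i$ and $t$ near $t^j$ solve the deformed equations. It is a complete intersection that is finite over the $\eps$-space, hence flat over it. By Sard's theorem its generic fiber is reduced. So $\mathcal X$ is reduced.

The function $\Nc$ for the deformed $\al$ and normalized densities is holomorphic on $\mathcal X$, by Lemma \ref{lem S}. By \eqref{gen}, at every point of $\mathcal X$ it equals $0$ if $i\ne j$, and $\ga^r\rho\,\Delta$ if $i=j$. These equalities therefore hold in the local ring of $\mathcal X$. It remains to put $\eps=0$.
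\end{proof}

\section{Families of commuting operators}
\label{sec 4}

Let $\Sc$ be a smooth irreducible affine variety. Let $X_1,\dots,X_d$ be commuting $\End V$-valued regular functions on $\Sc$, whose joint spectrum is simple at a generic point. Let $Y\subset\Sc\times\C^d$ be the joint spectrum, with its reduced structure.

The transposed operators make $M=V^*\ox\Oc(\Sc)$ a module over $\Oc(\Sc\times\C^d)$. A function vanishing on $Y$ acts by zero at a generic point of $\Sc$, hence everywhere. So $M$ is an $\Oc(Y)$-module. Its fiber at $y\in Y$ is dual to the corresponding common eigenspace in $V$.

\begin{lem}
\label{lem AB}
Suppose that near $y\in Y$ the variety $Y$ is contained in a smooth variety $\Wf$ of dimension $\dim\Sc$. Then near $y$ we have $Y=\Wf$, and $M$ is free of rank one over $\Oc_\Wf$.
\end{lem}

\begin{proof}
Since $M$ is free over $\Oc(\Sc)$, local coordinates on $\Sc$ form a regular sequence on $M_y\ne0$. So $M_y$ has maximal depth over the regular local ring $\Oc_{\Wf,y}$. By the Auslander--Buchsbaum formula it is free. In particular, its support is all of $\Wf$. By continuity of eigenvalues, $y$ is a limit of simple points of the spectrum. Hence the rank is one.
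\end{proof}

\section{Completeness for Verma modules}
\label{sec 5}

\subsection{Baxter equation}

Let $N=2$, $V_m=M_{\La_m}$, and $r\ge1$. Then $\dim V=\binom{n+r-1}r$. Put
\begin{gather*}
a(t)=\prod_{m=1}^n(q^{\La_m}-t/z_m),\qquad d(t)=\ka\prod_{m=1}^n(1-q^{\La_m}t/z_m),\\
A(t^k)=\prod_{c=0}^{k-1}a(p^ct),\qquad D(t^k)=\prod_{c=0}^{k-1}d(p^ct).
\end{gather*}
The zeros of $A$ and $D$ are $x_m=(q^{\La_m}z_m)^k$ and $y_m=(q^{-\La_m}z_m)^k$. In this section, a subscript on a polynomial in one variable denotes its coefficient. The denominators of the $R$-matrices and their inverses are listed in \cite[Section 4.2]{TV}. They are nonzero on the orbit of $z$ exactly when
\begin{equation}
\label{reg}
x_l\ne\tau^jy_m,\qquad l\ne m,\quad 0\le j<r.
\end{equation}

The {\it Baxter equation} is
\begin{equation}
\label{TQ}
T(u)\,Q(u)=A(u)\,Q(\tau u)+\tau^rD(u)\,Q(u/\tau).
\end{equation}
Here $Q$ is a nonzero polynomial of degree at most $r$, taken up to a factor. The polynomial $T$ has degree at most $n$ and satisfies
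\[
T_0=A_0+\tau^rD_0,\qquad T_n=\tau^rA_n+D_n.
\]
For an admissible point $t^0$ and $Q=\prod_l(u-(t_l^0)^k)$, equations \eqref{bae} say that $Q$ divides the right side of \eqref{TQ}. We call such solutions $(T,Q)$ admissible. Their local algebras are the algebras $\A(t^0)$, and
\begin{equation}
\label{psi}
\tilde\psi_m=q^{-kr\La_m}\,Q(x_m)/Q(y_m).
\end{equation}

Fix $q$. Let $\Sc$ be the torus with coordinates $\ka$, $q^{\La_m}$, $z_m$, and one more coordinate that multiplies both $a$ and $d$. The last coordinate only rescales $T$. The functions $A_n,D_n,x_m,y_m$ are local coordinates on $\Sc$. Equation \eqref{TQ} defines a scheme $\Bf\subset\Sc\times\C^{n-1}\times\mathbb P^r$, with fibers $\Bf_\si$, $\si\in\Sc$.

\subsection{Theorem on completeness}

Consider the condition
\begin{equation}
\label{tau}
\tau^j\ne1,\qquad j=1,\dots,r.
\end{equation}

\begin{thm}
\label{thm sl2}
Assume \eqref{tau}. On the subset \eqref{reg} of $\Sc$ there is a regular $\End V$-valued polynomial $\hat T(u)$, whose coefficients are commuting endomorphisms of the qKZ connection. Its eigenvalues occur as polynomials $T$ in solutions of \eqref{TQ}. For every $\si$ satisfying \eqref{reg} and every isolated point $b=(T,Q)$ of $\Bf_\si$, the following holds.
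\begin{enumerate}
\item The dual of the generalized eigenspace $V_b$ of $\hat T$ with eigenvalue $T$ is a free module of rank one over the local algebra of $\Bf_\si$ at $b$.
\item The function \eqref{psi} extends to a regular function on $\Bf$ near $b$. The transpose of $\tilde K_m(z)$ acts on $V_b^*$ as multiplication by it.
\item The eigenspace of $\hat T$ with eigenvalue $T$ is a line. If $b$ is admissible, it is spanned by $I(t^0)$. In all cases it is the limit of the lines $\C I(t)$, as admissible points of $\Bf$ tend to $b$.
\end{enumerate}
\end{thm}

\begin{cor}
\label{cor sl2}
Assume \eqref{reg}, and suppose that \eqref{TQ} has finitely many solutions. Then $V^*$ is the regular representation of $\Oc(\Bf_\si)$, and the conjugacy \eqref{conj} holds. The lines in part {\rm(3)} span $V$ if and only if $\Bf_\si$ is reduced.
\end{cor}

The proofs are completed in Section \ref{sec pf sl2}. Until then we assume \eqref{tau}.

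\subsection{Solutions of the Baxter equation}
\label{sec sol}

Equation \eqref{TQ} consists of $n+r-1$ equations, the coefficients of $u,\dots,u^{n+r-1}$. They have bidegree $(1,1)$ on $\mathbb P^{n-1}\times\mathbb P^r$. There are no solutions with $T$ at infinity, because a product of nonzero polynomials is nonzero. This has the following consequences.
\begin{itemize}
\item The map $\Bf\to\Sc$ is proper and its fibers are nonempty. A finite fiber has length $\binom{n+r-1}r=\dim V$.
\item Each fiber contains finitely many $T$, and the equations for $Q$ are linear. So $b\in\Bf_\si$ is isolated if and only if $T$ determines $Q$.
\item Near an isolated point, $\Bf$ is a complete intersection flat over $\Sc$. The projection $\Bf\to\Sc\times\C^{n-1}$ is a closed embedding over a neighborhood of $(\si,T)$.
\end{itemize}

For a polynomial $P$, put $\mathcal L(P)=AP(\tau u)+\tau^rDP(u/\tau)-TP$. Then
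\begin{equation}
\label{ends}
\begin{aligned}
\mathcal L(u^i)&=(\tau^i-1)(A_0-\tau^{r-i}D_0)\,u^i+\text{higher terms},\\
\mathcal L(u^{r-i})&=(\tau^i-1)(D_n-\tau^{r-i}A_n)\,u^{n+r-i}+\text{lower terms}.
\end{aligned}
\end{equation}
Define open subsets of $\Sc$ by
\[
\Sc_0=\{A_0\ne\tau^jD_0\ \text{ for } 0\le j<r\},\qquad
\Sc_\infty=\{D_n\ne\tau^jA_n\ \text{ for } 0\le j<r\}.
\]
By \eqref{ends}, every solution has $Q(0)\ne0$ over $\Sc_0$, and $\deg Q=r$ over $\Sc_\infty$. Either property excludes a two-dimensional space of polynomials $Q$. So $\Bf_\si$ is finite for $\si\in\Sc_0\cup\Sc_\infty$. This is the criterion stated in the Introduction.

By \eqref{tau}, the nonzero roots of $Q$ split into maximal {\it strings} $w,\tau w,\dots,\tau^jw$ with $j<r$.

\begin{lem}
\label{lem str}
Assume \eqref{reg}. For each string, either $j=0$ and $A(w)D(w)\ne0$, or $w=y_m$ and $\tau^jw=x_m$ for some $m$. In the second case, $y_m$ and $x_m$ are the only zeros of $D$ and $A$, respectively, on the string, and they are simple. Of two consecutive roots in a string, at least one is simple.
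\end{lem}

\begin{proof}
Evaluate \eqref{TQ} at the two ends of the string. For $j>0$ we get $D(w)=A(\tau^jw)=0$. For $j=0$ we get that $A(w)$ and $D(w)$ vanish together. The claims about the zeros now follow from \eqref{reg} and \eqref{tau}.

Suppose $w'$ is the first point of the string such that $w'$ and $\tau w'$ are both multiple roots. Then $TQ$ and $AQ(\tau u)$ have multiple zeros at $w'$, while $DQ(u/\tau)$ has a simple zero there. This contradicts \eqref{TQ}.
\end{proof}

\begin{lem}
\label{lem generic}
For generic $\si$, the fiber $\Bf_\si$ consists of $\dim V$ reduced admissible points. The corresponding vectors $I(t^0)$ form a basis of $V$.
\end{lem}

\begin{proof}
The description of the fibers above also applies to $\ka=0$. In that case the fiber is finite and contains the polynomials
\[
Q=\prod_{m=1}^n\ \prod_{i=0}^{j_m-1}(u-\tau^{-i}x_m),\qquad j_1+\dots+j_n=r.
\]
For generic $x$, these are $\dim V$ different polynomials, each with $r$ simple nonzero roots. So this fiber is reduced. By flatness, the generic fiber is reduced and consists of polynomials with $r$ simple nonzero roots. They are admissible by Lemma \ref{lem str}, since generically $x_m\ne\tau^jy_m$. Now apply Theorem \ref{thm isol}.
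\end{proof}

\subsection{Transfer operator}

Let $\F$ be the space of symmetric polynomials in $t_1,\dots,t_r$ in which all exponents lie between $1$ and $n$. Then $\dim\F=\dim V$. The coordinates $W_{\mathbf j}$ of the weight function $W$ in the basis $\mathsf f^{j_1}\mathsf v\ox\dots\ox\mathsf f^{j_n}\mathsf v$ belong to $\F$. The next lemma, and the reduction modulo exact forms that follows it, are in the spirit of \cite{TV3}. We include proofs since our step is a root of unity.

\begin{lem}
\label{lem W}
Under \eqref{reg}, pairing with $W$ is an isomorphism $V^*\to\F$.
\end{lem}

\begin{proof}
We use induction on $n$. The case $n=1$ is clear. Take a nontrivial linear relation between the $W_{\mathbf j}$, and let $j$ be the largest value of $j_1$ that occurs. Substitute $t_i=q^{2i-2-\La_1}z_1$ for $i\le j$, and use \eqref{copB} with $U_1=V_1(z_1)$.

A term of $W$ survives only if $t_1$ is assigned to $U_1$, since $t_1$ is the zero of the function $\la_2$ of $U_1$. As $f(q^2u,u)=0$, the same then holds for $t_2,\dots,t_j$. So only the terms with $j_1=j$ and $t'=(t_1,\dots,t_j)$ remain. Their common factor is not identically zero, by \eqref{reg}. Removing it gives a nontrivial relation for $n-1$ modules.
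\end{proof}

An admissible solution $b$ defines a functional $I_b(F)=\sum_t\mu(t)F(t)/d(t)$ on symmetric Laurent polynomials. For generic $\si$, these functionals form a basis of $\F^*$ by Lemmas \ref{lem generic} and \ref{lem W}. Define $\hat T(u)\in(\End\F)[u]$ for such $\si$ by
\[
I_b\circ\hat T(u)=T(u)\,I_b,\qquad b=(T,Q)\in\Bf_\si.
\]

\begin{lem}
\label{lem T}
The operator $\hat T(u)$ extends to a regular function on all of $\Sc$.
\end{lem}

\begin{proof}
Let $G(x;\hat t)$ be a Laurent polynomial symmetric in the $r-1$ variables $\hat t$. Put
\[
\nabla G=\sum_{l=1}^r\Bigl(d(t_l)\,f(t_l,\hat t)\,G(pt_l;\hat t)-a(t_l)\,f(\hat t,t_l)\,G(t_l;\hat t)\Bigr),
\qquad \hat t=t\setminus t_l.
\]
This is a symmetric Laurent polynomial. By \eqref{shift}, we have $I_b(\nabla G)=0$.

Let $\Pc\supset\F$ be the space of symmetric polynomials divisible by $t_1\cdots t_r$. It has the monomial basis $m_{\mathbf e}$, $e_1\ge\dots\ge e_r\ge1$. Order this basis by total degree and then lexicographically. For $e_1>n$, let $G_{\mathbf e}=x^{e_1-n}m_{(e_2,\dots,e_r)}(\hat t)$, and let $i$ be the multiplicity of $e_1$ in $\mathbf e$. Expand $\nabla G_{\mathbf e}$ in the region $|t_1|\gg\dots\gg|t_r|$. The leading monomial comes from the terms with $l\le i$, and
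\[
\nabla G_{\mathbf e}=q^{1-r}\,\frac{1-q^{2i}}{1-q^2}\,\bigl(p^{e_1-n}d_n-q^{2(r-i)}a_n\bigr)\,m_{\mathbf e}+\text{lower terms}.
\]
The coefficient is nonzero on $\Sc_\infty$. So there is a projection $\pi:\Pc\to\F$ along the span of the $\nabla G_{\mathbf e}$, and it is regular on $\Sc_\infty$. We have $I_b\circ\pi=I_b$. Hence $\pi(\nabla G)=0$ for every $G$ with positive exponents, first for generic $\si$ and then on all of $\Sc_\infty$.

Put $\hat Q(u)F=\pi\bigl(F\prod_l(u-t_l^k)\bigr)$. This is a monic operator polynomial, regular on $\Sc_\infty$, and $I_b\circ\hat Q=Q\,I_b$ for monic $Q$. Thus $\hat T$ and $\hat Q$ satisfy \eqref{TQ}. Division by $\hat Q$ shows that $\hat T$ is regular on $\Sc_\infty$.

Now use instead the symmetric Laurent polynomials with all exponents at most $n$, and eliminate the smallest exponent $e\le0$. If $e$ has multiplicity $i$, the coefficient of the extreme monomial is
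\[
q^{1-r}\,\frac{1-q^{2i}}{1-q^2}\,\bigl(p^{e}q^{2(r-i)}d_0-a_0\bigr).
\]
It is nonzero on $\Sc_0$. Multiplication by $\prod_l(1-u/t_l^k)$ and division of power series show that $\hat T$ is regular on $\Sc_0$. The complement of $\Sc_0\cup\Sc_\infty$ has codimension two, so $\hat T$ is regular everywhere.
\end{proof}

\subsection{Auxiliary modules}

To apply Lemma \ref{lem AB}, we need a smooth variety. We obtain one by enlarging the space of parameters.

Let $\si$ satisfy \eqref{reg}, and let $b=(T,Q)\in\Bf_\si$. Add $r+1$ Verma modules of highest weight zero. Choose their points $z_{n+j}$ so that the numbers $z_{n+j}^k$ are distinct and are not roots of $Q$. Primes will refer to the enlarged system, so $n'=n+r+1$. At the resulting point $\si'\in\Sc'$,
\[
a'=\omega a,\quad d'=\omega d,\qquad A'=EA,\quad D'=ED,
\]
where $\omega=\prod_j(1-t/z_{n+j})$ and $E=\prod_j(1-u/z_{n+j}^k)$. Then $b'=(ET,Q)$ belongs to $\Bf'_{\si'}$. Near $b'$ the polynomial $Q$ is prime to $E$, so the Baxter equation forces $E$ to divide $T'$. Therefore the local algebras of $\Bf_\si$ at $b$ and of $\Bf'_{\si'}$ at $b'$ coincide.

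\begin{lem}
\label{lem iota}
The embedding $\iota:\F\to\F'$, $F\mapsto F\prod_l\omega(t_l)$, satisfies $\hat T'(u)\,\iota=E(u)\,\iota\,\hat T(u)$.
\end{lem}

\begin{proof}
By continuity we may assume $\si\in\Sc_\infty$. Then $\si'\in\Sc'_\infty$. We have $\iota\nabla G=\nabla'(G\,\omega(\hat t))$. Hence $\pi'\iota=\iota\pi$ and $\hat Q'\iota=\iota\hat Q$. The lemma follows from the Baxter equation for the operators.
\end{proof}

\begin{lem}
\label{lem smooth}
The scheme $\Bf'$ is smooth of dimension $\dim\Sc'$ at $b'$.
\end{lem}

\begin{proof}
The differential of the equations takes values in the span of $u,\dots,u^{n'+r-1}$. Let $\ell$ be a functional that vanishes on its image. We show that $\ell=0$.

Let $Q$ have order $j_0$ at zero and degree $r-j_\infty$. Varying $T'$, we see that $\ell$ kills $uQ,\dots,u^{n'-1}Q$. Hence
\[
\ell=\ell_0+\ell_\infty+\sum_w\ell_w.
\]
Here $\ell_0$ is a combination of the coefficients of $u,\dots,u^{j_0}$, and $\ell_\infty$ is a combination of the top $j_\infty$ coefficients. The sum is over the nonzero roots $w$ of $Q$, and $\ell_w$ is a functional on germs at $w$ modulo $Q$.

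Let $A^\circ$ be obtained from $A$ by removing the linear factors that vanish at roots of $Q$. By Lemma \ref{lem str}, the polynomial $A'/A^\circ$ has simple zeros. Its degree is at least $r+1$. Varying its zeros and its leading coefficient, we obtain every variation $\delta A'=GA^\circ$ with $\deg G\le\deg(A'/A^\circ)$.

Take $G(0)=0$ and $\deg G\le r$. Then $T'_0$ and $T'_{n'}$ do not vary, and the image is $GA^\circ Q(\tau u)$. It is killed by $\ell_0$ and $\ell_\infty$. The germs of $G$ modulo $Q$ at the nonzero roots are arbitrary. So each $\ell_w$ kills all multiples of $Q(\tau u)$. Hence $\ell_w=0$ at the last point of every string. At the other points, the last claim of Lemma \ref{lem str} shows that $\ell_w(P)=c_wP(w)$ for a number $c_w$.

Suppose that some $c_w\ne0$, and choose the last such $w$ in its string. Let $P$ be obtained from $Q$ by removing all factors $u-\tau w$. The variation $\delta Q=P$ has image $E\mathcal L(P)$. This image is killed by $\ell_\infty$, since $\deg P<\deg Q$. It is killed by $\ell_0$, since $P$ and the solution $Q$ have the same order at zero. Among the roots that are not last in their strings, $\mathcal L(P)$ can be nonzero only at $w,\tau w,\tau^2w$. Here we use that $D$ vanishes at the first point of each string of length at least two. Thus
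\[
0=\ell(E\mathcal L(P))=c_w\,E(w)\,A(w)\,P(\tau w).
\]
The right side is nonzero, a contradiction. So all $\ell_w$ vanish.

Let $j_0>0$. Then $A_0=\tau^{r-j_0}D_0$ by \eqref{ends}. By \eqref{ends} and \eqref{tau}, the variation $\delta Q=u^i$ with $0<i<j_0$ has image of order exactly $i$ at zero. The variation $\delta A'=A$ has image $AQ(\tau u)-A_0Q(u)$, of order exactly $j_0$. All these images are killed by $\ell_\infty$. Hence $\ell_0=0$. In the same way, the variations $\delta Q=u^{r-i}$ with $0<i<j_\infty$, and $\delta A'=u^{r+1}A$, give $\ell_\infty=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm sl2} and Corollary \ref{cor sl2}}
\label{sec pf sl2}

Transfer $\hat T$ to $V$ by Lemma \ref{lem W} and transposition. For generic $\si$ it is diagonal in the basis of the vectors $I(t^0)$, and its spectrum is simple. By the proof of Lemma \ref{lem eig}, the operator $K_m(z)$ takes these vectors to multiples of the corresponding vectors at the shifted point. So the coefficients of $\hat T$ are commuting endomorphisms of the connection, generically and hence wherever \eqref{reg} holds. By properness, the joint spectrum $Y$ of $\hat T$ lies in the image of $\Bf$.

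Let $b$ be isolated. Near $b$ the scheme $\Bf$ is flat over $\Sc$ with reduced generic fiber. So it is reduced and is identified with $Y$. Counting the nearby points of a generic fiber, we see that the dimension of the generalized eigenspace $\F_b\subset\F$ equals the length of $\Bf_\si$ at $b$.

The point $b'$ is also isolated. By Lemmas \ref{lem AB} and \ref{lem smooth}, the space $\F'_{b'}$ is free of rank one over the local algebra of $\Bf'_{\si'}$ at $b'$. By Lemma \ref{lem iota}, the map $\iota$ embeds $\F_b$ into $\F'_{b'}$. The two local algebras coincide, so the two spaces have the same dimension. This proves (1).

By Nakayama's lemma, $M=V^*\ox\Oc(\Sc)$ has one generator near $b$. Its support is the reduced scheme $\Bf$, so it is free of rank one there. The transpose of $\tilde K_m$ is an endomorphism of $M$. Hence it is multiplication by a regular function. By Lemma \ref{lem eig}, this function equals \eqref{psi} on a dense subset. This proves (2).

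The duals of the fibers of $M$ are the eigenspaces. So the eigenspaces are lines that depend continuously on the point of $\Bf$. At an admissible point, $I(t^0)$ is nonzero by Theorem \ref{thm isol}, and it is an eigenvector of $\hat T$ by continuity. Admissible points are dense near $b$ by Lemma \ref{lem generic}. This proves (3).

\smallskip
We turn to the corollary. If $\tau^j=1$ for some $1\le j\le r$, take a solution with $r-j$ in place of $r$. It exists by the first observation of Section \ref{sec sol}, which does not use \eqref{tau}. Multiplying $Q$ by $u^j-c$, $c\in\C$, gives infinitely many solutions of \eqref{TQ}. So finiteness implies \eqref{tau}.

Now all points of $\Bf_\si$ are isolated, and Theorem \ref{thm sl2} gives $V^*\cong\Oc(\Bf_\si)$. The theorem applies equally to step $1$ with the parameters $q^k$, $q^{k\La}$, $z^k$, $\ka^k$. Condition \eqref{reg}, the Baxter equation, and the functions \eqref{psi} are the same in the two cases. So the transposes of both tuples in \eqref{conj} are conjugate to the same tuple of multiplication operators. Finally, there is one line for each point of $\Bf_\si$, and these lines are independent. This gives the last claim. \qed

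\section{Completeness for vector representations}
\label{sec 6}

\subsection{Wronskian equation}

Let $V_m=\C^N$ for all $m$. Put $r_0=n$, $r_N=0$, and $n_a=r_{a-1}-r_a\ge0$. Then $\dim V=n!/(n_1!\cdots n_N!)$. Define
\[
w_m=z_m^k,\qquad \beta_N=1,\qquad \beta_\nu/\beta_{\nu+1}=\ka_\nu^k\,q^{k(n_{\nu+1}-n_\nu)}.
\]
Let $\Sc$ be the set of $(\ka,z)$ such that
\begin{equation}
\label{nonres}
\begin{gathered}
w_l\ne w_m,\ \ w_l\ne\tau w_m\quad(l\ne m),\qquad \beta_i\ne\beta_a\quad(i\ne a),\\
\beta_i\ne\tau^j\beta_a\quad(1\le i,a\le N,\ \ 1\le j\le n_a).
\end{gathered}
\end{equation}
The last condition implies $\tau\ne1$. The $R$-matrices and their inverses have poles only at $q^{\pm2}$. So the monodromy operators are regular and invertible on $\Sc$.

For polynomials $P_1,\dots,P_N$ with $\deg P_a\le n_a$ and $P_a(0)=1$, put
\[
Q_\nu(u)=\frac{\det\bigl(\beta_a^jP_a(\tau^ju)\bigr)}{\det(\beta_a^j)},
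\qquad \nu<a\le N,\quad 0\le j<N-\nu,
\]
and $Q_N=1$. Let $\Wf\subset\Sc\times\C^n$ be the scheme defined by
\begin{equation}
\label{wr}
Q_0(u)=\prod_{m=1}^n(1-u/w_m).
\end{equation}

\begin{thm}
\label{thm glN}
For every $\si\in\Sc$, the algebra generated by the monodromy operators is isomorphic to $\Oc(\Wf_\si)$, and $V^*$ is its regular representation. Every common eigenspace is a line, and it is a limit of lines $\C I(t^0)$. The monodromy operators are simultaneously conjugate to the qKZ operators with step $1$ and parameters $q^k,z^k,\ka^k$.
\end{thm}

The scheme $\Wf$ is an unramified Galois covering of an open subset of the space of pairs $(\ka,P)$. The covering consists in ordering the zeros of $Q_0$ and choosing their $k$-th roots. In particular, $\Wf$ is smooth of dimension $\dim\Sc$.

\subsection{Asymptotics for large twist}

\begin{lem}
\label{lem asy}
For fixed $z$ and large $|\ka_1|,\dots,|\ka_{N-1}|$, there are $\dim V$ points of $\Wf_\si$ at which the zeros of the $Q_\nu$ are the $k$-th powers of the coordinates of color $\nu$ of an isolated admissible solution of \eqref{bae}. These solutions are pairwise inequivalent.
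\end{lem}

\begin{proof}
Let $\bar Q_\nu$ be defined like $Q_\nu$, with the row $a=\nu+1$ replaced by the row $a=\nu$. Jacobi's determinant identity gives
\[
\beta_{\nu+1}\bar Q_\nu(u)Q_\nu(\tau u)-\beta_\nu\bar Q_\nu(\tau u)Q_\nu(u)
=(\beta_{\nu+1}-\beta_\nu)\,Q_{\nu-1}(u)\,Q_{\nu+1}(\tau u).
\]
Let $u$ be a zero of $Q_\nu$. Use this identity at $u$ and at $u/\tau$, and eliminate $\bar Q_\nu(u)$. We get
\begin{equation}
\label{QQ}
\beta_\nu\,Q_{\nu-1}(u)Q_\nu(u/\tau)Q_{\nu+1}(\tau u)
+\beta_{\nu+1}\,Q_{\nu-1}(u/\tau)Q_\nu(\tau u)Q_{\nu+1}(u)=0.
\end{equation}
These are equations \eqref{bae} with denominators cleared.

The polynomials $Q_\nu$ are holomorphic in the ratios $\eps_\nu=\beta_{\nu+1}/\beta_\nu$ near zero. At $\eps=0$, we have $Q_\nu=\prod_{a>\nu}P_a(\tau^{N-a}u)$. So \eqref{wr} has one solution for each partition of $\{1,\dots,n\}$ into subsets $J_a$ of sizes $n_a$. These solutions are nondegenerate, since the $w_m$ are distinct. Hence they deform to small $\eps$.

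The zeros of $Q_\nu$ are then points $u_m^\nu$ close to $w_m$, for $m\in J_a$ and $a>\nu$. Put $\delta_m^\nu=u_m^\nu-u_m^{\nu-1}$ for $0<\nu<a$, where $u_m^0=w_m$, and put $\delta_m^a=1$. By \eqref{nonres}, equations \eqref{QQ} take the form
\[
\delta_m^\nu=\eps_\nu\,\delta_m^{\nu+1}\cdot(\text{a nonvanishing holomorphic function}).
\]
Their Jacobian matrix in the variables $\delta$ is close to the identity, so the solution is isolated. Also $0<|\delta^1_m|\ll\dots\ll|\delta_m^{a-1}|\ll1$. Thus $w_m,u_m^1,\dots,u_m^{a-1}$ are distinct, and the solution is admissible. Different partitions give inequivalent solutions.
\end{proof}

\subsection{Eigenvalues as coordinates}

Consider the vectors $\mathsf y_j(u)=(\beta_a^jP_a(\tau^ju))_{a=1}^N$, $j\in\Z$. For $0\le j\le N$, put
\[
C_j(u)=\frac{\det(\mathsf y_0,\dots,\widehat{\mathsf y_j},\dots,\mathsf y_N)(u)}{\det(\mathsf y_0,\dots,\mathsf y_{N-1})(0)},
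\qquad h_m=\frac{C_{N-1}(w_m)}{Q_0(w_m/\tau)}\,.
\]
The $C_j$ are polynomials of degree at most $n$, with $C_N=Q_0$ and $C_0=\beta_1\cdots\beta_N\,Q_0(\tau u)$. The functions $h_m$ are regular on $\Wf$. The recursion in the next proof is a form of the fusion relations used in \cite{MN}.

\begin{lem}
\label{lem h}
The functions $h_1,\dots,h_n$ generate $\Oc(\Wf)$ over $\Oc(\Sc)$. At the points that come from admissible solutions,
\[
h_m\,\tilde\psi_m=\chi_m,\qquad\text{where}\quad \chi_m=q^{-kr_1}\beta_1\,Q_0(\tau w_m)/Q_0(w_m/\tau).
\]
\end{lem}

\begin{proof}
At $u=w_m$ the vectors $\mathsf y_0,\dots,\mathsf y_{N-1}$ are dependent. The first $N-1$ of them are independent, because $Q_0(w_m/\tau)\ne0$. Hence for $0\le j<N$ there are numbers $c_j$ with
\[
\mathsf y_0\wedge\dots\wedge\widehat{\mathsf y_j}\wedge\dots\wedge\mathsf y_{N-1}=c_j\;\mathsf y_0\wedge\dots\wedge\mathsf y_{N-2}.
\]
Multiply this equality by $\mathsf y_N$ and by $\mathsf y_{-1}$. For $j=0$, also take the coordinate with indices $2,\dots,N$. We get
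\begin{gather*}
C_j(w_m)=c_j\,C_{N-1}(w_m),\qquad C_{j+1}(w_m/\tau)=c_j\,Q_0(w_m/\tau),\\
\beta_2\cdots\beta_N\,Q_1(\tau w_m)=c_0\,Q_1(w_m).
\end{gather*}
Since $\tilde\psi_m=q^{-kr_1}Q_1(\tau w_m)/Q_1(w_m)$, the second claim follows.

We also obtain $C_j(w_m)=h_m\,C_{j+1}(w_m/\tau)$. The value $C_j(0)$ is the elementary symmetric function of $\beta_1,\dots,\beta_N$ of degree $N-j$. Interpolate at $0,w_1,\dots,w_n$ and use descending induction on $j$. This expresses the coefficients of all $C_j$ as polynomials in $h$ over $\Oc(\Sc)$. Finally,
\[
\sum_{j=0}^N(-1)^j\,C_j(u)\,\beta_a^j\,P_a(\tau^ju)=0.
\]
In the coefficient of $u^i$ of this equation, the $i$-th coefficient of $P_a$ is multiplied by $\prod_{l}(\beta_l-\tau^i\beta_a)$. For $1\le i\le n_a$ this factor is invertible on $\Sc$. So the coefficients of $P_a$ are found successively as polynomials in $h$ over $\Oc(\Sc)$.
\end{proof}

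\subsection{Proof of Theorem \ref{thm glN}}

By Lemma \ref{lem h}, the functions $h_m$ embed $\Wf$ into $\Sc\times\C^n$ as a closed subvariety. The $\chi_m$ are invertible functions on $\Sc$. Put $X_m=\chi_m\tilde K_m^{-1}$.

By Lemma \ref{lem asy} and Theorem \ref{thm isol}, the vectors $I(t^0)$ form a basis of $V$ over a nonempty analytically open subset of $\Sc$. There the joint eigenvalues of the $X_m$ are distinct points of $\Wf$. So the $X_m$ satisfy the equations of $\Wf$ on all of $\Sc$, and their joint spectrum $Y$ lies in $\Wf$.

By Lemma \ref{lem AB}, the variety $Y$ is a union of components of $\Wf$, and $V^*\ox\Oc(\Sc)$ is a line bundle on it. The Galois group of the covering permutes the components of $\Wf$ transitively. It preserves the set of points constructed in Lemma \ref{lem asy}. Hence $Y=\Wf$. Restricting to a fiber, we get $V^*\cong\Oc(\Wf_\si)$, with $X_m$ acting as $h_m$.

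The eigenspaces are the duals of the fibers of the line bundle. The points that come from admissible solutions with $H\ne0$ form a Zariski open subset of $\Wf$, and this subset meets every component. So every eigenline is a limit of lines $\C I(t^0)$.

The scheme $\Wf_\si$ and the functions $h_m,\chi_m$ depend only on $q^k,z^k,\ka^k$. Applying what we have proved to step $1$ with these parameters gives the conjugacy. \qed

\end{document}
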